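\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Secant lines, Gaussian maps and large theta-characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\cS_g$ be the moduli space of pairs $(C,L)$ formed by a smooth complex
curve of genus $g$ and a line bundle with $L^2\cong K_C$, and put
$$\cS_g^r:=\{[C,L]\in \cS_g:\ h^0(L)\geq r+1,\ \ h^0(L)\equiv r+1 \bmod 2\}.$$
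By a theorem of Harris \cite{H}, no component of $\cS_g^r$ has codimension
greater than $\binom{r+1}{2}$. Farkas (\cite{F}, Theorem 1.1) showed that for
$r\leq 11$, $r\neq 10$, this codimension is attained in every genus beyond an
explicit bound. We give a short proof of his theorem which works for all $r$.
Define $g(r)$ by the table
$$\begin{array}{c|ccccccccccc}
r&1&2&3&4&5&6&7&8&9&10&11\\ \hline
g(r)&3&5&9&12&17&21&25&29&43&52&43\\
\text{bound in \cite{F}, Section 3}& & &10&13&17&21&25&29&43& &43
\end{array}$$
and by $g(r):=\binom{r}{2}+7$ for $r\geq 12$.

\begin{theorem}\label{main}
For all $r\geq 1$ and $g\geq g(r)$, the locus $\cS_g^r$ has a component of
codimension $\binom{r+1}{2}$ in $\cS_g$ whose general point $[C,L]$ satisfies
$h^0(L)=r+1$. For $r\geq 3$, the bundle $L$ moreover embeds $C$ in $\PP^r$,
with $K_C=\OO_C(2)$.
\end{theorem}

The assertion about the embedding has to be read with $r\geq 3$ in \cite{F} as
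well, since a smooth plane curve with $K_C=\OO_C(2)$ has genus $6$.

The earlier proofs look for curves on which the \emph{Gaussian map}
$$\psi_L:\wedge^2H^0(L)\rightarrow H^0(K_C\otimes L^2),\qquad
s\wedge s'\mapsto s\,ds'-s'\,ds,$$
is injective, because by Nagaraj \cite{N} its image is the conormal space of
$\cS_g^r$. Farkas finds such a curve for each $r$ separately and then raises
the genus by induction, using elliptic tails and limit linear series. Benzo
\cite{B1} covers all $r\geq 2$ and $g\geq\binom{r+2}{2}$, as conjectured in
\cite{F}. He combines Farkas' induction on $g$ with an induction on $r$, in
which an elliptic normal curve is attached and the union is smoothed in the
Hilbert scheme. In \cite{B2} he refines this method and reaches
$g\geq\lfloor (r^2+10r+1)/4\rfloor$. That bound is better than ours for $r=10$
and $r\geq 12$, but it does not give Farkas' values for $4\leq r\leq 8$ or for
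$r=11$.

Our point is that the initial curve does not need an injective Gaussian map.
Each general secant line attached to it makes up for one dimension of the
kernel, and with one line to spare the union can be smoothed.

\begin{theorem}\label{secant}
Let $(C,L)$ be a smooth spin curve of genus $g_0\geq 2$ with $h^0(L)=r+1$, and
set $k:=\dim\Ker(\psi_L)$. Suppose that $g\geq g_0+k+1$, or that $k=0$ and
$g=g_0$. Then $\cS_g^r$ has a component of codimension $\binom{r+1}{2}$ whose
general point $[C',L']$ satisfies $h^0(L')=r+1$. If $r\geq 3$ and $L$ is very
ample, the component can be chosen so that $L'$ is very ample.
\end{theorem}

This is proved in Section 2 by applying the residue theorem twice and then the
implicit function theorem. There is no induction on $g$ or on $r$, and we use
neither limit linear series nor Hilbert schemes. The theorems of Harris and
Nagaraj are not assumed. Since $k\leq\binom{r+1}{2}$, any linearly normal
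half-canonical curve in $\PP^r$ now gives Theorem \ref{main} with an explicit
bound on $g$. The computations of Gaussian maps in Section 3 serve only to
bring that bound down to $g(r)$.

Several ingredients are borrowed. The skew-symmetric matrix in Lemma
\ref{matrix} is a version of the construction of Mumford \cite{M} and Harris
\cite{H}, and the degeneration of the spin structure is Cornalba's \cite{C}.
Ballico \cite{Ba} has studied the Brill--Noether theory of such boundary spin
curves. The first formula in Proposition \ref{derivative} is Nagaraj's, and the
second is of the kind familiar from sewing formulas for the Szeg\H{o} kernel
(see e.g. \cite{TZ}). Attaching rational curves to raise the genus is a standard
device for projective curves (see e.g. \cite{S}). The four curves used for
$r=6,7,8,11$ are those chosen by Farkas. We treat them by a single argument,
which replaces the theorems of Bott and Griffiths and the degenerations of
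$K3$ surfaces used for them in \cite{F}.

\section{Theta-characteristics and secant lines}

In this section we write down the deformations of a spin curve with $m$ lines
attached, find equations for $\cS_g^r$ and their differentials, and deduce
Theorem \ref{secant}.

Fix $(C,L)$ as in the theorem and an isomorphism $L^2\cong K_C$. Put
$V:=H^0(L)$ and $m:=g-g_0$. For a local coordinate $z$, we denote by
$\sqrt{dz}$ a local frame of $L$ whose square is $dz$. Take distinct points
$p_1,q_1,\ldots,p_m,q_m\in C$. Then take $N:=3g_0-3+2m$ general points
$y_1,\ldots,y_N$, so that
\begin{equation}\label{points}
H^0\Bigl(K_C^2\bigl(\textstyle\sum_i (p_i+q_i)-\sum_\nu y_\nu\bigr)\Bigr)=0.
\end{equation}
Choose disjoint coordinate discs $\{|z|<1\}$ centred at all these points, and
let $C^\circ$ be the complement of the smaller discs $\{|z|\leq 1/2\}$. We keep
$C^\circ$ and $L_{|C^\circ}$ fixed and fill in the holes in a way that depends
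on small parameters $t_\nu$ and $\tau_i$.

\smallskip\noindent\emph{At $y=y_\nu$} (Schiffer variation). Glue in a disc
with coordinate $\zeta$, and extend $L$ over it, by the rules
$$\zeta=z+t/z,\qquad \sqrt{d\zeta}=(1-t/z^2)^{1/2}\sqrt{dz}.$$

\noindent\emph{At $(p,q)=(p_i,q_i)$} (plumbing). Let $z,w$ be the coordinates
at $p,q$. Along the collars $1/2<|z|<1$ and $1/2<|w|<1$, glue in the curve
$$A_\tau:=\{(z,w,[u:v]):\ |z|,|w|<1,\ \ zv=\tau u,\ \ wu=-\tau v\}
\subset\CC^2\times\PP^1.$$
Extend $L$ by the pull-back of $\OO_{\PP^1}(1)$, identifying $u$ with
$\sqrt{dz}$ on the first collar and $v$ with $\sqrt{dw}$ on the second. For
$\tau\neq 0$, the curve $A_\tau$ is the annulus $zw=-\tau^2$. The isomorphism
$\OO(2)\cong K_{A_\tau}$ taking $u^2$ to $dz$ takes $v^2$ to
$\tau^2dz/z^2=dw$, so the extended bundle is again a square root of the
canonical bundle. The curve $A_0$ consists of the two original discs joined by
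a line $R=\PP^1$, which meets them at $p=[1:0]$ and $q=[0:1]$.

\smallskip
The result is a proper flat family $f:\cX\rightarrow B$ of curves $X_b$ of
genus $g$ containing $C^\circ\times B$, with a line bundle $\cL$ whose
restriction to $X_b$ we call $L_b$. The base $B$ is a polydisc of dimension
$N+m=3g-3$ with coordinates $(t_\nu,\tau_i)$, which we shrink when necessary.
The central fibre is $X_0=C\cup R_1\cup\ldots\cup R_m$, and $L_0$ restricts to
$L$ on $C$ and to $\OO(1)$ on each $R_i$. Over
$B^*:=\{\tau_1\cdots\tau_m\neq 0\}$, the pairs $(X_b,L_b)$ are smooth spin
curves.

We use the standard construction of Kuranishi families (\cite{ACG}, Chapter
XI). Under condition (\ref{points}), the Schiffer parameters $t_\nu$ and the
plumbing parameters $z_iw_i=-\tau_i^2$ are coordinates on the Kuranishi space
of the stable curve $C/(p_i\sim q_i)$, and this family is also a Kuranishi
family for all nearby fibres. A theta-characteristic deforms uniquely with a
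smooth curve. Hence near any point of $B^*$, the map $B^*\rightarrow \cS_g$ is
a quotient by a finite group onto an open subset.

\begin{lemma}\label{matrix}
There is a skew-symmetric matrix $M$ of size $r+1$, holomorphic on $B$, such
that $M(0)=0$ and $h^0(L_b)=\dim\Ker M(b)$ for all $b\in B$.
\end{lemma}

\begin{proof}
Choose distinct points $x_0,\ldots,x_r\in C^\circ$ such that
$D:=x_0+\cdots+x_r$ satisfies $H^0(L(-D))=0$, and let $\xi_l$ be a coordinate
centred at $x_l$. By Serre duality and Riemann--Roch, $H^1(L(D))=0$ and
$H^0(L(D))=V$. The bundle $L_0(D)$ on $X_0$ has the same cohomology, because
the kernel of $L_0(D)\rightarrow L(D)$ is $\bigoplus_i\OO_{R_i}(-1)$. So
$f_*\cL(D)$ is a vector bundle of rank $r+1$ with fibres $H^0(L_b(D))$.

Taking the constant terms of the Laurent expansions at the points $x_l$ gives
a map $f_*\cL(D)\rightarrow\OO_B^{r+1}$. At $b=0$ this is the evaluation
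$V\rightarrow L_{|D}$, which is bijective. Hence $f_*\cL(D)$ has a frame
$\sigma_0,\ldots,\sigma_r$ with expansions
\begin{equation}\label{laurent}
\sigma_j=\Bigl(\frac{M_{jl}(b)}{\xi_l}+\delta_{jl}+O(\xi_l)\Bigr)\sqrt{d\xi_l}
\qquad\text{at }x_l.
\end{equation}
This defines $M$, and $M(0)=0$. The space $H^0(L_b)$ consists of the linear
combinations of the $\sigma_j$ without poles, so its dimension is the corank of
$M(b)$. For $b\in B^*$, the residue theorem for the differential
$\sigma_j\sigma_l$ on $X_b$ reads $M_{jl}+M_{lj}=0$. By continuity this holds
on all of $B$.
\end{proof}

Let $s_0,\ldots,s_r$ be the basis of $V$ obtained from
$\sigma_0,\ldots,\sigma_r$ at $b=0$. We view $M$ as a map
$B\rightarrow(\wedge^2V)^\vee$ by setting $M(s_j\wedge s_l)=M_{jl}$. Values of
sections at $y_\nu,p_i,q_i$ are taken with respect to the chosen frames.

\begin{proposition}\label{derivative}
At $b=0$ we have, for all $s,s'\in V$,
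$$\frac{\partial M}{\partial t_\nu}(s\wedge s')
=\frac12\,\psi_L(s\wedge s')(y_\nu),\qquad
\frac{\partial M}{\partial\tau_i}(s\wedge s')=s(p_i)s'(q_i)-s(q_i)s'(p_i).$$
\end{proposition}

\begin{proof}
Restrict the family to one coordinate axis of $B$, and let a dot denote the
derivative at the origin. Then $\dot\sigma_j$ is a section of $L(D)$ on
$C^\circ$, and it extends holomorphically over the discs that are not being
varied. We shall see that it extends meromorphically over the others. By
(\ref{laurent}), the residues of the differential $\dot\sigma_js_l$ along $D$
add up to $\dot M_{jl}$. So $\dot M_{jl}$ is minus the sum of its remaining
residues on $C$.

On the $t$-axis, write $\sigma_j=F(\zeta,t)\sqrt{d\zeta}$ with $F$ holomorphic,
and write $s_j=\phi_j(z)\sqrt{dz}$ near $y$. On the collar we have
$\sigma_j=F(z+t/z,t)(1-t/z^2)^{1/2}\sqrt{dz}$, so
$$\dot\sigma_j=\Bigl(F_t(z,0)+\frac{\phi_j'(z)}{z}-\frac{\phi_j(z)}{2z^2}\Bigr)
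\sqrt{dz}.$$
The residue of $\dot\sigma_js_l$ at $y$ is
$\frac12(\phi_j'\phi_l-\phi_j\phi_l')(0)$, which gives the first formula.

On the $\tau$-axis, the functions $z$ and $\lambda:=v/u$ are coordinates on the
part $u\neq 0$ of the surface $\bigcup_\tau A_\tau$, and $\tau=z\lambda$. Write
$\sigma_j=F(z,\lambda)\,u$ there, with $F$ holomorphic. On the collar at $p$ we
have $\sigma_j=F(z,\tau/z)\sqrt{dz}$, so
$$\dot\sigma_j=\frac{F_\lambda(z,0)}{z}\sqrt{dz}.$$
The restriction of $\sigma_j$ to $R$ is a linear form in $u,v$ which agrees
with $s_j$ at the two nodes, so it equals $s_j(p)u+s_j(q)v$. Therefore
$F_\lambda(0,0)=s_j(q)$, and $\dot\sigma_js_l$ has residue $s_j(q)s_l(p)$ at
$p$. The same computation at $q$, where $u/v=-\tau/w$, gives the residue
$-s_j(p)s_l(q)$. This proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secant}]
By (\ref{points}), no non-zero section of $K_C^2$ vanishes at all the $y_\nu$.
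So the functionals $\partial M/\partial t_\nu(0)$ span the annihilator of
$\Ker(\psi_L)$.

The functional $\partial M/\partial\tau_i(0)$ is evaluation at $(p_i,q_i)$ on
$\wedge^2V\subset H^0(C\times C,L\boxtimes L)$. A $k$-dimensional space of
sections of a line bundle on an irreducible variety has no non-zero member
vanishing at $k$ general points. We choose the pairs $(p_i,q_i)$ general, so
that any $k$ of these functionals restrict to a basis of $\Ker(\psi_L)^\vee$.

Since $m\geq k$, the differential $dM_0$ is onto $(\wedge^2V)^\vee$. Thus
$Z:=M^{-1}(0)$ is a submanifold of codimension $\binom{r+1}{2}$ through
$0\in B$. If $m>0$, then $m-1\geq k$, so $dM_0$ is still onto when restricted
to any one of the hyperplanes $\tau_i=0$. Hence $Z$ is transverse to each of
these hyperplanes, and $Z\cap B^*$ is dense in $Z$. By Lemma \ref{matrix}, the
set $Z\cap B^*$ is the full preimage of $\cS_g^r$ in $B^*$, and $h^0(L_b)=r+1$
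on it. We obtain a component of $\cS_g^r$ of codimension $\binom{r+1}{2}$.

Suppose now that $r\geq 3$ and that $L$ is very ample. Over $Z$ the $\sigma_j$
have no poles, so they are sections of $\cL$. On $X_0$ they embed $C$ in
$\PP^r$ and map $R_i$ isomorphically onto the secant line
$\overline{p_iq_i}$. A general secant of a smooth nondegenerate curve in
$\PP^r$, $r\geq 3$, meets it at only two points and is tangent at neither (the
trisecant lemma, \cite{ACGH}, Chapter III, \S1). Two general secants are
disjoint, since four general points of $C$ span a $\PP^3$. So the $\sigma_j$
embed $X_0$. As this is an open condition, they embed $X_b$ for all $b\in Z$
near $0$.
\end{proof}

\begin{remark}
The vector $\partial M/\partial\tau_i(0)$ is the Pl\"ucker vector of the $i$-th
secant. The tangent space $T_0Z$ projects onto the space of linear relations
among these vectors in $\Ker(\psi_L)^\vee$. The spare secant provides a
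relation with no zero coefficient, that is, a direction in which all the nodes
are smoothed.
\end{remark}

\section{Gaussian maps of half-canonical curves}

It remains to choose the curves to which Theorem \ref{secant} is applied. For
general $r$ we take the classical half-canonical Castelnuovo curves. They are
mentioned in the introduction of \cite{F} as examples for which Harris' bound
is far from sharp.

\begin{proposition}\label{scroll}
For every $r\geq 3$ there is a smooth spin curve $(C,L)$ of genus $3r$ with $L$
very ample, $h^0(L)=r+1$ and $\dim\Ker(\psi_L)=\binom{r-3}{2}$.
\end{proposition}

\begin{proof}
Write $r-1=d_1+d_2$ with $|d_1-d_2|\leq 1$. Let $S\subset\PP^r$ be the rational
normal scroll of type $(d_1,d_2)$, with hyperplane class $H$ and ruling $F$. It
is isomorphic to $\PP^1\times\PP^1$ or to $\mathbb F_1$, so
$-K_S=2H-(r-3)F$ is very ample. Take a smooth curve $C\in|2H-K_S|$ and put
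$L:=\OO_C(H)$. Then $K_C=L^2$ by adjunction, and $\deg L=3r-1$, so $C$ has
genus $3r$. Kodaira vanishing for $H-C=K_S-H$ gives $H^0(L)=H^0(\OO_S(H))$.

The two restriction maps
$$H^0\bigl(\Omega^1_S(2H)\bigr)\longrightarrow
H^0\bigl(\Omega^1_S(2H)_{|C}\bigr)\longrightarrow H^0(K_C\otimes L^2)$$
have kernels $H^0(\Omega_S^1\otimes K_S)\subset H^0(\Omega^1_S)=0$ and
$H^0(\OO_C(K_S))=0$. So the rank of $\psi_L$ is the dimension of the span of
the forms $s\,ds'-s'\,ds$ on $S$.

In affine coordinates $x,y$ on $S$, a basis of $H^0(\OO_S(H))$ consists of the
monomials $x^i$ for $0\leq i\leq d_1$ and $x^jy$ for $0\leq j\leq d_2$. Pairs
of monomials of the same kind give, up to scalars,
$$x^l\,dx\quad(0\leq l\leq 2d_1-2)\qquad\text{and}\qquad
x^ly^2\,dx\quad(0\leq l\leq 2d_2-2).$$
Mixed pairs give $x^{i+j}\bigl(dy+(j-i)y\,dx/x\bigr)$. These span two
dimensions for each value $0<i+j<r-1$, and one for each of the two extreme
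values. The rank is therefore $(2d_1-1)+(2d_2-1)+2(r-1)=4r-6$, and
$\binom{r+1}{2}-(4r-6)=\binom{r-3}{2}$.
\end{proof}

Four of Farkas' bounds are smaller than the ones these curves give. To recover
them, let $G$ be a Grassmannian $G(2,n)$, $n\geq 5$, in its Pl\"ucker
embedding, or the spinor tenfold $\Sigma\subset\PP^{15}$. Put
$U:=H^0(\OO_G(1))$. We need three classical facts.
\begin{enumerate}
\item[(a)] $G$ is a Fano manifold with $b_2=1$. Hence
$H^0(\Omega^1_G)=H^1(\OO_G)=0$, and $H^1(\Omega_G^1)$ is spanned by
$c_1(\OO_G(1))\neq 0$.
\item[(b)] Each tangent space of $G$ is spanned by directions of lines lying on
$G$. These are the tensors of rank one in $\CC^2\otimes\CC^{n-2}$, respectively
the decomposable elements of $\wedge^2\CC^5$.
\item[(c)] The representation $\wedge^2U$ of $SL_n$, respectively of
$\mathrm{Spin}_{10}$, is irreducible. It is the Schur module
$\mathbb S_{(2,1,1)}\CC^n$, respectively $\wedge^3\CC^{10}$.
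\end{enumerate}
Deducing properties of Gaussian maps from representation theory and Koszul
complexes goes back to \cite{W} and \cite{CLM}. The argument below is shortened
by working on the affine cone, where one can take exterior derivatives.

\begin{proposition}\label{homog}
Let $C\subset G$ be a smooth curve which is the complete intersection of $G$
with hyperplanes $h_i=0$ and quadrics $Q_l=0$. Then
$H^0(\OO_C(1))=U/\langle h_i\rangle$, and $\psi_{\OO_C(1)}$ is injective.
\end{proposition}

\begin{proof}
Put $c:=\dim G-1$. The ideal $\cI_C\subset\OO_G$ has a Koszul resolution with
terms $\wedge^e\cF$, $1\leq e\leq c$, where $\cF$ is a sum of copies of
$\OO_G(-1)$ and $\OO_G(-2)$. By Kodaira vanishing and (a), it gives
$H^0(\OO_C)=\CC$ and $H^0(\OO_C(1))=U/\langle h_i\rangle$.

Let $\widehat C\subset\widehat G$ be the affine cones with the vertex removed.
Let $\cE(j)$ be the vector bundle on $G$ whose sections are the $1$-forms on
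$\widehat G$ that are homogeneous of weight $j$. Contraction with the Euler
vector field gives the exact sequence
$$0\longrightarrow\Omega^1_G(j)\longrightarrow\cE(j)\longrightarrow\OO_G(j)
\longrightarrow 0,$$
whose extension class is a non-zero multiple of $c_1(\OO_G(1))$. So (a) gives
$H^0(\cE)=H^1(\cE)=0$. A section of $\Omega^1_G(1)$ pulls back to zero on every
line, hence vanishes by (b), and therefore $H^0(\cE(1))=dU$. Finally,
Kodaira--Nakano vanishing gives $H^e(\cE(j))=0$ for $j<0$ and $e\leq c-1$. It
follows that
$$H^{e-1}\bigl(\wedge^e\cF\otimes\cE(2)\bigr)=0\qquad\text{for }2\leq e\leq c.$$
Thus $H^0(\cF\otimes\cE(2))\rightarrow H^0(\cI_C\otimes\cE(2))$ is onto. In
other words, every section of $\cI_C\otimes\cE(2)$ has the form
$\sum h_i\,dv_i$ with $v_i\in U$.

Now lift an element of $\Ker(\psi_{\OO_C(1)})$ to
$\beta=\sum s_j\wedge s_j'\in\wedge^2U$. The form
$\omega:=\sum(s_j\,ds_j'-s_j'\,ds_j)$ on $\widehat G$ pulls back to zero on
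$\widehat C$. Along $\widehat C$ it is therefore a combination of the $dh_i$
and the $dQ_l$, which are a frame of the conormal bundle. By homogeneity the
coefficients lie in $H^0(\OO_C(1))$ and $H^0(\OO_C)$, so they lift to elements
$u_i\in U$ and $a_l\in\CC$. By the previous paragraph,
$$\omega=\sum u_i\,dh_i+\sum a_l\,dQ_l+\sum h_i\,dv_i
\qquad\text{on }\widehat G.$$
Taking exterior derivatives, we find
$2\sum ds_j\wedge ds_j'=\sum d(u_i-v_i)\wedge dh_i$. The map
$s\wedge s'\mapsto ds\wedge ds'$ from $\wedge^2U$ to $2$-forms on $\widehat G$
is equivariant and non-zero, hence injective by (c). So
$2\beta=\sum(u_i-v_i)\wedge h_i$, which maps to zero in
$\wedge^2H^0(\OO_C(1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{secant} to the following curves.

\smallskip\noindent $\mathbf{r=1,2.}$ Take $C$ hyperelliptic of genus $2r+1$,
with double cover $x:C\rightarrow\PP^1$, and $L=x^*\OO_{\PP^1}(r)$. Then
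$H^0(L)=\langle 1,\ldots,x^r\rangle$. The forms $dx$, $2x\,dx$, $x^2dx$ are
independent, so $k=0$ and we obtain every $g\geq 2r+1$.

\smallskip\noindent $\mathbf{r\geq 3,\ r\neq 6,7,8,11.}$ Take the curve of
Proposition \ref{scroll}. We obtain every
$$g\geq 3r+\binom{r-3}{2}+1=\binom r2+7.$$
For $r=5,9,10$ this bound equals $17,43,52$. For $r=3,4$ we have $k=0$, so we
also obtain $g=9$ and $g=12$ respectively.

\smallskip\noindent $\mathbf{r=6,7,8,11.}$ Take a general complete
intersection $C\subset G$ of the following type.
$$\begin{array}{c|ccccc|cc|c}
r&G&\dim G&\dim U&\deg G&K_G&\text{hyperplanes}&\text{quadrics}&\deg C\\ \hline
6&G(2,5)&6&10&5&\OO(-5)&3&2&20\\
7&\Sigma&10&16&12&\OO(-8)&8&1&24\\
8&G(2,6)&8&15&14&\OO(-6)&6&1&28\\
11&G(2,7)&10&21&42&\OO(-7)&9&0&42
\end{array}$$
In each row adjunction gives $K_C=\OO_C(2)$, so $C$ has genus
$\deg C+1=g(r)$. By Proposition \ref{homog}, $h^0(\OO_C(1))=r+1$ and $k=0$. We
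obtain every $g\geq g(r)$.
\end{proof}

\end{document}
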